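\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ep}{\varepsilon}
\newcommand{\curve}{\operatorname{curve}}
\newcommand{\newword}[1]{\textbf{\textit{#1}}}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Null tangles in the four-punctured sphere]{A short proof of the Null Tangle Property for the four-punctured sphere}
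\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barnard, Meehan, Reading, and Viel proved that the four-punctured sphere has the Null Tangle Property and listed its universal geometric coefficients.
We give a short proof of both results.
Summing shear coordinates around each puncture reduces their computation to two crossing counts, and also leads to the classification of allowable curves.
The Null Tangle Property then follows by twisting a null tangle repeatedly.
The proof uses no results on the once-punctured torus and no classification of compatible curves or of triangulations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro sec}

A cluster algebra of geometric type is built from an \newword{exchange matrix} $B$ and a list of coefficient rows.
The rows are \newword{universal geometric coefficients} for $B$ if the resulting algebra has a unique coefficient specialization to every other geometric cluster algebra with the same $B$, in the sense of \cite[Section~3]{universal}.
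When $B$ comes from a triangulated surface \cite{fst,ft}, the natural candidates for these rows are the shear coordinate vectors of certain curves, called allowable curves.
Reading \cite{unisurface} showed that the candidates are universal if the surface has the Null Tangle Property.
This property asks that no nontrivial integer combination of allowable curves have zero shear coordinates in every tagged triangulation.
It has been verified for a family of small surfaces with boundary \cite{unisurface}, for the once-punctured torus \cite{unitorus}, for the four-punctured sphere \cite{unisphere}, and recently for the torus with one boundary component and one marked point \cite{copher}.

This paper concerns the four-punctured sphere, with the tetrahedral triangulation $T_0$ and the matrix $B=B(T_0)$ of Figure~\ref{tri fig}.
We give a new proof of the following two theorems of Barnard, Meehan, Reading, and Viel \cite[Theorems~1.1 and~1.2]{unisphere}.
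A rational slope $b/a$ is in \newword{standard form} if $a\ge0$ and $\gcd(a,b)=1$, with $\infty$ written as $1/0$.

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=1.9,baseline=(mid),font=\small]
\coordinate (mid) at (1,0.45);
\draw (0,0) rectangle (2,1);
\draw (1,0)--(1,1);
\draw (0,1)--(1,0);
\draw (1,1)--(2,0);
\foreach \i in {0,1,2}{\foreach \j in {0,1}{\fill (\i,\j) circle (0.028);}}
\node[below] at (0.5,0) {$\gamma_1$};
\node[below] at (1.5,0) {$\gamma_1$};
\node[above] at (0.5,1) {$\gamma_4$};
\node[above] at (1.5,1) {$\gamma_4$};
\node[left] at (0,0.5) {$\gamma_2$};
\node[right] at (2,0.5) {$\gamma_2$};
\node[left] at (1,0.58) {$\gamma_5$};
\node at (0.39,0.42) {$\gamma_6$};
\node at (1.39,0.42) {$\gamma_3$};
\node[below left] at (0,0) {$v_{00}$};
\node[below] at (1,0) {$v_{10}$};
\node[below right] at (2,0) {$v_{00}$};
\node[above left] at (0,1) {$v_{01}$};
\node[above] at (1,1) {$v_{11}$};
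\node[above right] at (2,1) {$v_{01}$};
\end{tikzpicture}
\qquad
$\begin{bmatrix*}[r]
0&1&-1&0&1&-1\\
-1&0&1&-1&0&1\\
1&-1&0&1&-1&0\\
0&1&-1&0&1&-1\\
-1&0&1&-1&0&1\\
1&-1&0&1&-1&0
\end{bmatrix*}$
\caption{The triangulation $T_0$, with equally labeled edges and vertices glued, and the matrix $B$.}
\label{tri fig}
\end{figure}

\begin{theorem}\label{NTP thm}
Every null tangle in the four-punctured sphere is trivial.
That is, this surface has the Null Tangle Property.
\end{theorem}

\begin{theorem}\label{univ thm}
Let $b/a$ run through the standard forms of rational slopes in $(0,\infty]$.
The following vectors, together with their images under the group $\langle(14),(25),(36),(123)(456)\rangle$ of coordinate permutations, form a set of universal geometric coefficients for $B$ over $\Z$ and over $\Q$.
\[\begin{array}{ll}
1.&\left[-\floor*{\frac{b-1}{2}},\ \floor*{\frac{a}{2}}+1,\ \floor*{\frac{b-a}{2}},\ -\floor*{\frac{b}{2}},\ \floor*{\frac{a+1}{2}},\ \floor*{\frac{b-a-1}{2}}\right]\\[5pt]
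2.&\left[-\floor*{\frac{a}{2}}-1,\ \floor*{\frac{b-1}{2}},\ \floor*{\frac{a-b+1}{2}},\ -\floor*{\frac{a+1}{2}},\ \floor*{\frac{b}{2}},\ \floor*{\frac{a-b}{2}}+1\right]\\[5pt]
3.&\left[-\floor*{\frac{b}{2}},\ \floor*{\frac{a+1}{2}},\ \floor*{\frac{b-a+1}{2}},\ -\floor*{\frac{b+1}{2}},\ \floor*{\frac{a}{2}},\ \floor*{\frac{b-a}{2}}\right]\\[5pt]
4.&\left[-b,\ a,\ b-a,\ -b,\ a,\ b-a\right]
\end{array}\]
\end{theorem}

The proof in \cite{unisphere}, the only earlier one known to us, classifies arcs by constructing symmetric isotopies in the once-punctured torus.
It then determines compatibility of arcs, classifies tagged triangulations, and computes shear coordinates from words that record crossings.
Finally, it reduces the case of closed curves to the Null Tangle Property of the torus.

Our proof starts instead from one identity: the shear coordinates of a curve around a puncture add up to $1$, $-1$ or $0$, according to how the curve spirals there.
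The identity accounts for four of the six coordinates, and the other two are read off by counting crossings with horizontal and vertical grid lines.
Because laminations are determined by their shear coordinates, the same identity shows that every allowable curve is straight.
The floor functions in Theorem~\ref{univ thm} appear because opposite edges of the tetrahedron have coordinates differing by at most~$1$.
To prove Theorem~\ref{NTP thm}, we twist a null tangle many times.
One flip then isolates the weight of a spiraling curve, and comparing the two directions of twisting isolates the weight of a closed curve.

\begin{remark}\label{credit rem}
Several ingredients are known, although we prove them here.
The plane model and the description of curves by slopes are classical; see \cite{FloydHatcher,KeenSeries,tubular} and \cite[Section~2.2]{primer}.
The sum around a puncture is familiar from the theory of shear coordinates; see for example \cite{fg}.
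Isolating a curve by the sign of one coordinate is Reading's method \cite[Proposition~7.11]{unisurface}, and our treatment of spiraling curves in Section~\ref{NTP sec} is the argument of \cite[Proposition~10.1]{unisphere}, with a twist replacing a choice of Farey triple.
The sums of opposite coordinates that we compute are vectors from Reading's list for the torus \cite[Theorem~1.1]{unitorus}, and a related link is noted in \cite[Section~11]{unisphere}.
Our treatment of closed curves adapts the familiar proof that functions $t\mapsto|t-c|$ are linearly independent because their corners lie at different points.
We do not reprove the description of the rational part of the mutation fan given in \cite{unisphere}.
\end{remark}

Section~\ref{defs sec} collects definitions and quotes general facts about marked surfaces, and Section~\ref{plane sec} introduces straight curves.
Section~\ref{shear sec} computes their shear coordinates.
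Section~\ref{curve sec} shows that there are no other allowable curves and obtains the list in Theorem~\ref{univ thm}.
The proofs of both theorems are completed in Section~\ref{NTP sec}.

\section{Curves, tangles, and triangulations}\label{defs sec}

Let $\Sp$ be an oriented sphere with four marked points, called \newword{punctures}.
Curves are taken up to isotopy fixing the punctures.
An \newword{arc} is a simple path that joins two distinct punctures and avoids the other two.

\begin{definition}\label{allow def}
An \newword{allowable curve} in $\Sp$ is either a simple closed curve with two punctures on each side, or a curve obtained from an arc by replacing each end with a spiral into its puncture.
Each spiral may be clockwise or counterclockwise.
\end{definition}

This is what the general definition in \cite{unisurface} amounts to for $\Sp$.
Indeed, a curve spiraling into the same puncture at both ends has at most one other puncture on one of its sides, and such curves are excluded there.

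\begin{definition}\label{shear def}
Orient an allowable curve $\lambda$ and isotope it so that it never leaves a triangle of $T_0$ through the side by which it entered.
Each passage through a triangle then cuts off one corner.
The \newword{turn} of the passage is $1$ (left) or $-1$ (right), according to the side of $\lambda$ on which that corner lies.
A crossing of $\lambda$ with an arc of $T_0$ contributes $\frac12(t'-t)$, where $t$ and $t'$ are the turns just before and just after it.
The \newword{shear coordinate} $b_\gamma(T_0,\lambda)$ is the total contribution of the crossings with $\gamma$.
\end{definition}

Thus right followed by left contributes $1$, and left followed by right contributes $-1$.
The result does not depend on the orientation of $\lambda$.
A curve entering a counterclockwise spiral eventually turns only left, and one entering a clockwise spiral only right, so the sums are finite.

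Fomin and Thurston \cite[Section~13]{ft} define a vector $\bb(T,\lambda)=(b_\gamma(T,\lambda):\gamma\in T)$ of shear coordinates for every \newword{tagged triangulation} $T$ in the sense of \cite[Section~7]{fst}.
The triangulation $T_0$, with all tags plain, is a special case.
We use the general notion only through the following facts.
The first is immediate from their definition, and the others are contained in \cite[Theorems~13.5 and~13.6]{ft}.

\begin{theorem}\label{FT thm}
Let $T$ be a tagged triangulation and $\lambda$ an allowable curve.
\begin{enumerate}
\item\label{FT sym}
The vector $\bb(T,\lambda)$ is unchanged if an orientation-preserving homeomorphism permuting the punctures is applied to both $T$ and $\lambda$.
It is also unchanged if, at one puncture, all tags of $T$ are switched and any spiral of $\lambda$ is reversed.
\item\label{FT flip}
If $T'$ is obtained from $T$ by flipping $\gamma$, and the $(\gamma,\beta)$-entry of the signed adjacency matrix $B(T)$ is $1$, then
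\[b_\beta(T',\lambda)=b_\beta(T,\lambda)+\max(b_\gamma(T,\lambda),0).\]
\item\label{FT inj}
A finite family of disjoint allowable curves, with parallel copies permitted, is determined up to isotopy by the sum of its shear coordinate vectors with respect to~$T$.
\end{enumerate}
\end{theorem}

\begin{definition}\label{tangle def}
A \newword{tangle} is a finite set of allowable curves $\lambda$, possibly crossing one another, with weights $w_\lambda\in\Z$.
It is \newword{null} if $\sum_\lambda w_\lambda\bb(T,\lambda)=\mathbf{0}$ for every tagged triangulation $T$, and \newword{trivial} if every weight is zero.
The \newword{Null Tangle Property} asserts that null tangles are trivial.
\end{definition}

The link with cluster algebras is the following case of \cite[Theorem~7.3]{unisurface}, combined with \cite[Theorem~4.4]{universal}.

\begin{theorem}\label{Reading thm}
If $\Sp$ has the Null Tangle Property, then the vectors $\bb(T_0,\lambda)$, for $\lambda$ allowable, are universal geometric coefficients for $B$ over $\Z$ and over $\Q$.
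\end{theorem}

\section{Sphere and plane}\label{plane sec}

We realize $\Sp$ as the quotient of $\R^2$ by the maps $z\mapsto\pm z+2m$ with $m\in\Z^2$.
The punctures $v_{ij}$ are the images of the points $(i,j)\in\Z^2$, and the rectangle in Figure~\ref{tri fig} is a fundamental domain.
The preimage of $T_0$ is the square grid, with each square split into a \newword{lower} and an \newword{upper} triangle by its diagonal of slope $-1$.
Horizontal edges lie over $\gamma_1$ and $\gamma_4$, vertical edges over $\gamma_2$ and $\gamma_5$, and diagonal edges over $\gamma_3$ and $\gamma_6$.
The arcs $\gamma_i$ and $\gamma_{i+3}$ are opposite edges of the tetrahedron.

Let $\Gamma$ be the group of maps $z\mapsto Az+m$ with $A\in\mathrm{SL}_2(\Z)$ and $m\in\Z^2$.
It normalizes the group by which we divided, so it acts on $\Sp$ by orientation-preserving homeomorphisms permuting the punctures.
We use two elements of $\Gamma$ in particular:
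\[\tau(a,b)=(a+b,\,b),\qquad\rho(a,b)=(b,\,-a-b).\]
The twist $\tau$ fixes $\gamma_1$ pointwise.
The map $\rho$ has order $3$ and permutes the arcs $\gamma_i$ by $(123)(456)$, so it acts on shear coordinates by this permutation.
On slopes, $\rho$ acts by $0\mapsto\infty\mapsto-1\mapsto0$.
Hence each of the intervals $(0,\infty]$ and $[0,\infty)$ contains exactly one slope from each $\rho$-orbit.

\begin{definition}\label{straight def}
Let $a$ and $b$ be coprime integers.
There are nine \newword{straight curves} of slope $b/a$.
One is the closed curve $\curve(a,b)$, the image of any line of slope $b/a$ that misses $\Z^2$.
The segments from $m$ to $m+(a,b)$, for $m\in\Z^2$, project to two disjoint arcs, and the other eight curves are obtained by adding spirals to one of these arcs.
\end{definition}

For slope $0$, Figure~\ref{tri fig} shows that the two arcs are $\gamma_1$ and $\gamma_4$, and that all horizontal lines missing $\Z^2$ project to isotopic simple closed curves separating these arcs.
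Every other slope is obtained from this one by an element of $\Gamma$.
So straight curves are well defined and allowable, and $\curve(a,b)$ closes up after a displacement of $(2a,2b)$.
The group $\Gamma$ is transitive on the closed straight curves and on the arcs underlying the others.

\section{Shear coordinates}\label{shear sec}

For an allowable curve $\lambda$, write $\bx(\lambda)=[x_1,\ldots,x_6]$ for $\bb(T_0,\lambda)$, and define its \newword{fold} to be
\[\by(\lambda)=[y_1,\,y_2,\,y_3]=[x_1+x_4,\ x_2+x_5,\ x_3+x_6].\]
Let $\ep(\lambda)$ be $1$ if $\lambda$ has two counterclockwise spirals, $-1$ if it has two clockwise spirals, and $0$ otherwise.
We write $\be_i$ for the standard basis vectors of $\Z^6$.
The goal of this section is the following computation.

\begin{proposition}\label{shear prop}
Let $\lambda$ be a straight curve whose slope has standard form $b/a$ with $0\le b/a\le\infty$, and let $\ep=\ep(\lambda)$.
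\begin{enumerate}
\item\label{closed part}
If $\lambda$ is closed, then $\bx(\lambda)=[-b,\,a,\,b-a,\,-b,\,a,\,b-a]$.
\item\label{edge part}
If $\lambda$ is obtained from $\gamma_i$ by adding two spirals of the same direction, then $\bx(\lambda)=\ep\be_i$.
\item\label{fold part}
If $\lambda$ is not closed and $(b/a,\ep)$ is neither $(0,1)$ nor $(\infty,-1)$, then
\begin{equation}\label{fold eq}
\by(\lambda)=[\ep-b,\ a+\ep,\ b-a-\ep].
\end{equation}
\end{enumerate}
\end{proposition}

We begin with a lemma that applies to all allowable curves, straight or not.

\begin{lemma}\label{puncture lem}
Let $\lambda$ be an allowable curve, and let $s_v$ be the sum of its shear coordinates over the three arcs of $T_0$ at a puncture $v$.
Then $s_v=1$ if $\lambda$ spirals counterclockwise into $v$, $s_v=-1$ if it spirals clockwise into $v$, and $s_v=0$ otherwise.
\end{lemma}

\begin{proof}
Orient $\lambda$, toward $v$ if it spirals there.
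Among the successive crossings of $\lambda$ with $T_0$, consider a maximal run of crossings with arcs at $v$.
Between two crossings of the run, $\lambda$ cuts off the corner at $v$.
So $v$ stays on one side of $\lambda$ throughout the run, and we put $t=1$ if this is the left side and $t=-1$ otherwise.

The run has a first crossing, since otherwise $\lambda$ would be a closed curve around $v$ alone or would begin with a spiral at $v$.
Just before that crossing, $\lambda$ enters a triangle through the side opposite $v$.
It therefore cuts off the other endpoint of the arc it is about to cross, and its turn is $-t$.
The same holds just after the last crossing, if there is one.
Thus a finite run has turns $-t,t,\ldots,t,-t$ and contributes $0$.
An infinite run is a spiral into $v$; it has turns $-t,t,t,\ldots$ and contributes $t$.
\end{proof}

Call a vector in $\Z^6$ \newword{balanced} if $|x_i-x_{i+3}|\le1$ for $i=1,2,3$.

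\begin{corollary}\label{balanced cor}
For every allowable curve $\lambda$, the vector $\bx(\lambda)$ is balanced and $y_1+y_2+y_3=\ep(\lambda)$.
If $\lambda$ is closed, then $x_i=x_{i+3}$ for $i=1,2,3$ and $x_1+x_2+x_3=0$.
\end{corollary}

\begin{proof}
Each arc has two ends, so $2(y_1+y_2+y_3)=\sum_vs_v=2\ep(\lambda)$.
Suppose $\gamma_i$ joins $p$ to $q$ and $\gamma_{i+3}$ joins $p'$ to $q'$.
Each of the other four arcs joins $\{p,q\}$ to $\{p',q'\}$, so
\[2(x_i-x_{i+3})=s_p+s_q-s_{p'}-s_{q'}.\]
At most two terms on the right are nonzero, and none is if $\lambda$ is closed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{shear prop}]
Lift $\lambda$ to the plane.
A line traversed in the direction $(a,b)$ can enter an upper triangle, or leave a lower one, only through the diagonal.
At a vertical edge it therefore turns right and then left, contributing $1$ to $y_2$.
At a horizontal edge it turns left and then right, contributing $-1$ to $y_1$.
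One circuit of $\curve(a,b)$ crosses $2a$ vertical and $2b$ horizontal edges, so Corollary~\ref{balanced cor} gives~(\ref{closed part}).

The curve in (\ref{edge part}) circles one endpoint of $\gamma_i$, crosses $\gamma_i$, and then circles the other.
Its turn changes only at that crossing, from $-\ep$ to $\ep$.
This proves (\ref{edge part}), and also (\ref{fold part}) for $(b/a,\ep)=(0,-1)$ and $(\infty,1)$.

Next let $\lambda$ be non-closed with $a,b\ge1$, as in Figure~\ref{slope fig}.
The interior of the underlying segment crosses $a-1$ vertical and $b-1$ horizontal edges.
The segment reaches its top endpoint through an upper triangle, entered by the diagonal.
A counterclockwise spiral leaves that triangle by the vertical side, making a right turn followed by left turns only, and so adds $1$ to $y_2$.
A clockwise spiral leaves by the horizontal side and adds $-1$ to $y_1$.
The bottom endpoint behaves in the same way, as one sees by rotating the picture through a half-turn.
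There are $1+\ep$ counterclockwise spirals and $1-\ep$ clockwise ones, so $y_2=a+\ep$ and $y_1=\ep-b$.
Corollary~\ref{balanced cor} supplies $y_3$.

There remain the non-closed curves of slope $0$ or $\infty$ with $\ep=0$.
For slope $0$, orient $\lambda$ so that both of its punctures are on its left, and lift it to run rightward just below a horizontal edge.
It turns right only in the triangle under that edge, which it enters by the diagonal and leaves by the vertical side.
Hence $\by(\lambda)=[0,1,-1]$.
Applying $\rho$ gives $[-1,0,1]$ for slope $\infty$.
Both values agree with \eqref{fold eq}.
\end{proof}

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=1.25,font=\scriptsize]
\draw[gray] (0,0) grid (2,3);
\foreach \i in {0,1}{\foreach \j in {0,1,2}{\draw[gray] (\i,\j+1)--(\i+1,\j);}}
\draw[thick] (0,0.25) to[out=0,in=236] (0.3,0.45) -- (1.7,2.55) to[out=56,in=180] (2,2.75);
\draw[thick] plot[domain=0:540,samples=90,variable=\u]
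 ({2+(0.25-\u/2600)*cos(\u-90)},{3+(0.25-\u/2600)*sin(\u-90)});
\draw[thick] plot[domain=0:540,samples=90,variable=\u]
 ({(0.25-\u/2600)*cos(\u+90)},{(0.25-\u/2600)*sin(\u+90)});
\node at (-0.2,0.42) {$+1$};
\node at (0.5,1.13) {$-1$};
\node at (1.2,1.43) {$+1$};
\node at (1.5,1.87) {$-1$};
\node at (2.2,2.58) {$+1$};
\end{tikzpicture}
\caption{Contributions at horizontal and vertical edges for slope $3/2$ and $\ep=1$.}
\label{slope fig}
\end{figure}

\begin{example}
The curve in Figure~\ref{slope fig} has fold $[-2,3,0]$.
The balanced vectors with this fold are $[-1,2,0,-1,1,0]$ and $[-1,1,0,-1,2,0]$.
They belong to the two curves of slope $3/2$ with $\ep=1$.
\end{example}

\section{Allowable curves}\label{curve sec}

We now determine the shear coordinates of all allowable curves.

\begin{theorem}\label{list thm}
The vectors $\bx(\lambda)$, for $\lambda$ allowable, are exactly the vectors described in Theorem~\ref{univ thm}.
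Items $1$--$3$ come from the non-closed curves and Item $4$ from the closed curves.
\end{theorem}

The first step is to see that Definition~\ref{straight def} has missed nothing.

\begin{proposition}\label{straight prop}
Every allowable curve is straight.
\end{proposition}

\begin{proof}
Let $\lambda$ be closed.
By Corollary~\ref{balanced cor}, $\bx(\lambda)=[x_1,x_2,x_3,x_1,x_2,x_3]$ with $x_1+x_2+x_3=0$.
After applying a power of $\rho$, we may assume that $x_1\le0\le x_2$.
Write $[x_1,x_2]=k[-b,a]$ with $k\ge0$ an integer and $a,b\ge0$ coprime.
By Proposition~\ref{shear prop}(\ref{closed part}), $\lambda$ has the same shear coordinates as $k$ parallel copies of $\curve(a,b)$.
Theorem~\ref{FT thm}(\ref{FT inj}) forces $k=1$ and $\lambda=\curve(a,b)$.

Now let $\alpha$ be an arc and $D$ a thin disk neighborhood of $\alpha$.
The boundary of $D$ is a closed allowable curve, so we may assume that it is $\curve(a,b)$ for some $a$ and $b$.
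Then $D$ contains one of the two straight arcs of slope $b/a$.
Up to isotopy, a disk with two punctures contains only one arc joining them \cite[Proposition~2.2]{primer}.
Hence $\alpha$ is that straight arc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{list thm}]
Let $K=\langle(14),(25),(36)\rangle$.
The balanced vectors with a given fold form one $K$-orbit, of size $2^r$, where $r$ is the number of odd entries of the fold.
Since $a$ and $b$ are coprime, exactly two of $b$, $a$ and $b-a$ are odd.
The orbit with fold \eqref{fold eq} thus has four elements if $\ep=0$ and two if $\ep=\pm1$.
This is also the number of non-closed curves with slope $b/a$ and the given value of $\ep$.
Their shear coordinate vectors are balanced by Corollary~\ref{balanced cor} and distinct by Theorem~\ref{FT thm}(\ref{FT inj}).
So, whenever Proposition~\ref{shear prop}(\ref{fold part}) applies, these vectors fill the orbit.

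For every integer $k$, the integers $\floor{k/2}$ and $\floor{(k+1)/2}$ differ by at most $1$ and have sum $k$.
Hence Items 1, 2 and 3 of Theorem~\ref{univ thm} are balanced, with respective folds
\[[1-b,\ a+1,\ b-a-1],\qquad[-1-a,\ b-1,\ a-b+1],\qquad[-b,\ a,\ b-a].\]
The first and third are \eqref{fold eq} for $\ep=1$ and $\ep=0$, with slope $b/a\in(0,\infty]$.
The second is \eqref{fold eq} for $\ep=-1$, with slope $a/b\in[0,\infty)$.
Item 4 is fixed by $K$ and is the vector of the closed curve of slope $b/a\in(0,\infty]$.
In each of the four cases, the range of slopes meets every $\rho$-orbit.
By Proposition~\ref{straight prop}, applying powers of $\rho$ therefore produces all allowable curves.
Since $\rho$ acts on coordinates by $(123)(456)$, which normalizes $K$, the theorem follows.
\end{proof}

\section{The Null Tangle Property}\label{NTP sec}

By Theorem~\ref{FT thm}(\ref{FT sym}), a null tangle remains null if we apply an element of $\Gamma$ or reverse all spirals at a puncture.
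Every null tangle satisfies
\begin{equation}\label{null eq}
\sum_\lambda w_\lambda\,x_3(\lambda)=0\qquad\text{and}\qquad\sum_\lambda w_\lambda\max(x_1(\lambda),0)=0.
\end{equation}
The first equation is part of the definition.
For the second, flip $\gamma_1$ and compare the $\gamma_2$-coordinates before and after, using Theorem~\ref{FT thm}(\ref{FT flip}).
These two equations are all we need.

\begin{proof}[Proof of Theorem~\ref{NTP thm}]
Let $\Xi$ be a null tangle.
Its curves are straight by Proposition~\ref{straight prop}.

First let $\lambda_0$ be a non-closed curve of $\Xi$.
By the symmetries above, we may assume that $\lambda_0$ is $\gamma_1$ with two counterclockwise spirals.
The twist $\tau^n$ fixes $\lambda_0$ and sends the direction $(a,b)$ to $(a+nb,b)$.
Taking $n$ large, we may thus also assume that all slopes in $\Xi$ lie in $[0,\infty)$.
We claim that $x_1(\lambda)\le0$ for every $\lambda\ne\lambda_0$ in $\Xi$.
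Apply Proposition~\ref{shear prop}.
If $\lambda$ is closed, then $x_1=-b\le0$.
If $\lambda$ has slope $0$ and $\ep=1$, then it comes from $\gamma_4$ and $\bx(\lambda)=\be_4$.
In all other cases $x_1+x_4=\ep-b\le0$, and so $x_1\le0$ because $\bx(\lambda)$ is balanced.
This proves the claim.
Since $x_1(\lambda_0)=1$, the second equation of \eqref{null eq} reads $w_{\lambda_0}=0$.

We may now assume that $\Xi$ consists of distinct closed curves $\curve(a_j,b_j)$ with weights $w_j$, for $j=0,\ldots,k$.
It suffices to show that $w_0=0$.
Applying an element of $\Gamma$, we arrange that $(a_0,b_0)=(1,0)$, so that $b_j\ne0$ for $j\ne0$.
For all coprime $a$ and $b$, the curve $\curve(a,b)$ has
\[[x_1,\,x_2,\,x_3]=\bigl[\,|a|-|a+b|,\ |a+b|-|b|,\ |b|-|a|\,\bigr].\]
Indeed, this is Proposition~\ref{shear prop}(\ref{closed part}) when $a,b\ge0$, and both sides are unchanged by negating $(a,b)$ and undergo the same cyclic shift under $\rho$.
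The first equation of \eqref{null eq}, applied to $\tau^n\Xi$, therefore says that
\[\sum_jw_j\bigl(|a_j+nb_j|-|b_j|\bigr)=0\qquad\text{for all }n\in\Z.\]
When $n\ge\max_j|a_j|$, the sum $|a_j+nb_j|+|a_j-nb_j|$ equals $2n|b_j|$ for $j\ne0$ and equals $2$ for $j=0$.
Averaging the equations for $n$ and $-n$ gives
\[w_0+(n-1)\sum_jw_j|b_j|=0.\]
This holds for all large $n$, so $w_0=0$.
\end{proof}

Theorem~\ref{univ thm} now follows from Theorems~\ref{NTP thm}, \ref{Reading thm} and~\ref{list thm}.
In view of \cite[Proposition~5.2]{unisurface}, the last sentence of Theorem~\ref{list thm} also recovers the by-product \cite[Theorem~1.4]{unisphere}, that Items 1--3 and their permutations are the $\mathbf{g}$-vectors of the cluster variables for $B^T$.

\end{document}
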